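\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\fkso}{\ensuremath{\mathsf{F}k\mathsf{SO}}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Ns}{N_{\mathsf{s}}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mG}{\mathcal G}

\title{A 7-Approximation Algorithm for Fault-Tolerant $k$-Supplier with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first constant factor approximation algorithm for fault-tolerant $k$-supplier with outliers. In this problem each client $j$ has a requirement $r_j\ge1$. We must open at most $k$ facilities so that at least $m$ clients $j$ have $r_j$ open facilities within a common radius, and the radius is to be minimized. The best earlier ratio, due to Chakrabarty, Cote and Sarkar (STACS 2024), grows linearly with the number of distinct requirements, and they asked whether a constant is possible. Our algorithm is deterministic and has ratio $7$ for arbitrary requirements. It violates neither $k$ nor $m$.

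Smaller ratios are possible if the budget is relaxed. We obtain ratio $5$ with $(1+\eta)k$ facilities for any fixed $\eta>0$, and the optimal ratio $3$ when the bounds $k$ and $m$ need only hold in expectation.
\end{abstract}

\section{Introduction}

The $k$-supplier problem is a basic model of min-max facility location. Its input is a set $F$ of facilities and a set $C$ of clients in a metric space. We open at most $k$ facilities and pay the largest distance from a client to its nearest open facility. Hochbaum and Shmoys~\cite{HS86} gave a $3$-approximation, and no smaller ratio is possible unless $\mathrm P=\mathrm{NP}$. Because one remote client can determine the objective, Charikar, Khuller, Mount and Narasimhan~\cite{CKMN01} introduced the version with \emph{outliers}, in which only $m$ clients of our choice have to be served. They showed that ratio $3$ is still achievable. In the \emph{fault-tolerant} version, a client $j$ pays the distance to its $r_j$th nearest open facility. This version also has a $3$-approximation for arbitrary $r_j$s~\cite{CCS24}.

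\emph{Fault-tolerant $k$-supplier with outliers} (\fkso) combines the two. We choose at most $k$ facilities and at least $m$ clients, and we minimize the largest distance from a chosen client $j$ to its $r_j$th nearest open facility. Inamdar and Varadarajan~\cite{IV19} introduced the case of equal requirements, where their reduction yields ratio $11$ (see~\cite{CCS24}). Chakrabarty, Cote and Sarkar~\cite{CCS24} obtained the ratio $\min\{4\kappa-1,\,2^{\kappa}+1\}$, where $\kappa$ is the number of distinct requirements. To our knowledge this is the best polynomial time guarantee so far, and $\kappa$ can be as large as $k$. They also showed that the natural LP has an unbounded integrality gap already for $\kappa=2$, and that their partitioning method must lose a factor $\Omega(\kappa)$. They left open whether \fkso\ has a constant factor approximation or is hard to approximate within every constant.

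\subsection{Our Results}

We settle this question with a deterministic polynomial time $7$-approximation for \fkso\ (Theorem~\ref{thm:main}). This improves on~\cite{CCS24} for every $\kappa\ge3$. For $\kappa=1$ and $\kappa=2$ their ratios $3$ and $5$ remain better, and we do not know whether $3$ is achievable in general.

Our plan resembles, and borrows terms from, the fault-tolerant $k$-median algorithm of Hajiaghayi, Hu, Li, Li and Saha~\cite{HHLLS}. They divide the clients into \emph{safe} and \emph{dangerous} ones. Safe clients are served by disjoint \emph{bundles} of facilities, which are created adaptively as in Yan and Chrobak~\cite{YC15}. Dangerous clients cannot tolerate the error of that step, but their neighborhoods are \emph{almost laminar} and so can be controlled separately. In \fkso\ the harmful error is of another kind: the budget may run out in the middle of a large bundle on which many clients depend. We define safe clients so that we can afford this error for them. The neighborhoods needed for the other clients are almost laminar and fall into disjoint groups, over which we optimize exactly.

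To pay for the error we guess at most six clients. This step, and the resulting groups, adapt the colorful $k$-center algorithm of Jia, Sheth and Svensson~\cite{JSS20}. In their setting, either one center can be saved or the optimum is well separated, and in the second case the instance splits into two independent parts. With unequal requirements, a saving helps only the clients whose requirement is at most the amount saved. The two parts also stay coupled, since one facility may count towards requirements in both. Our main new step deals with this coupling. We construct a polynomial list of bundle families without knowing what the optimum does in the groups, and we prove that a knapsack computation completes one of them to a solution. The list comes from Lagrangian dual solutions, as in~\cite{JV01,CP04}. The idea of moving the multiplier in small steps, so that consecutive dual solutions stay related, appears in~\cite{ANSW17}.

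Our second result concerns relaxed budgets. We show that adaptive bundling gives a valid inequality for \fkso\ in whatever order the clients are processed. This yields ratio $3$ when $k$ and $m$ are respected in expectation (Theorem~\ref{thm:three}). It also yields ratio $5$ with $k+\max_j r_j-1$ facilities, or with $(1+\eta)k$ facilities (Theorem~\ref{thm:five}).

\subsection{Other Related Work}

Constant factor approximations are known for fault-tolerant $k$-center~\cite{CGR98,KPS00}, fault-tolerant $k$-median~\cite{HHLLS} and fault-tolerant ordered $k$-median~\cite{DZ20}. Center problems with outliers have been studied with non-uniform radii~\cite{CGK20}, matroid and knapsack constraints~\cite{CN19}, priorities~\cite{BCCN21} and several covering constraints~\cite{JSS20,AAKZ22}. In all of these outlier problems a client needs only one facility. Goyal and Jaiswal~\cite{GJ21} approximate constrained supplier problems, including the fault-tolerant one, in time exponential in $k$.

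\section{Fault Tolerant $k$-Supplier with Outliers}
\label{sec:main}

An instance is a tuple $(k,m,F,C,d,\{r_j\}_{j\in C})$, where $d$ is a metric on $F\cup C$ and $k\le|F|$, $m$ and the $r_j$s are positive integers. Each facility can be opened at most once. A set $S\subseteq F$ \emph{serves $j$ within $L$} if at least $r_j$ facilities of $S$ are at distance at most $L$ from $j$. The optimum $\opt$ is the least $L$ for which some set of at most $k$ facilities serves at least $m$ clients within $L$. We assume that the instance is feasible. For a vector $v$ and a set $A$, we write $v(A)=\sum_{j\in A}v_j$.

By trying all client-facility distances, we may assume that we know $\rho=\opt$. Fix an optimal solution $S^*$, and let $A^*$ be the set of clients it serves within $\rho$. Let $F_j=\{i\in F: d(i,j)\le\rho\}$. A client with $|F_j|<r_j$ is not in $A^*$, and we delete it. Hence $|F_j|\ge r_j$ for every $j\in C$.

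Two clients, not necessarily distinct, are \emph{close} if their distance is at most $4\rho$. For $c\in C$, define
\begin{align*}
N(c)&=\{j\in C: r_j\le r_c,\ d(c,j)\le2\rho\},\\
N^+(c)&=\{j\in C: r_j\le r_c,\ j\in N(z)\text{ for some client $z$ close to $c$}\}.
\end{align*}
Then $N(c)\subseteq N^+(c)$. Any $r_c$ facilities of $F_c$ serve $N(c)$ within $3\rho$ and $N^+(c)$ within $7\rho$. If $c$ and $c'$ are not close, then $N(c)\cap N(c')=\emptyset$ and $F_c\cap F_{c'}=\emptyset$. We write $N(A)=\bigcup_{c\in A}N(c)$, and likewise for the other neighborhoods defined below.

To \emph{filter} a set $J$ of clients \emph{at distance $L$}, we repeatedly select a remaining client of largest requirement, and then discard all clients within distance $L$ of it, itself included. The selected clients are pairwise more than $L$ apart. Every $j\in J$ is within $L$ of a selected client whose requirement is at least $r_j$.

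Let $O$ be the result of filtering $A^*$ at distance $2\rho$. The sets $F_o$, $o\in O$, are disjoint, and $F_o$ contains at least $r_o$ facilities of $S^*$. Also $A^*\subseteq N(O)$. Therefore
\begin{equation}
r(O)\le k\qquad\text{and}\qquad |N(O)|\ge m. \label{eq:O}
\end{equation}
If $|O|\le4$, enumerating $O$ gives a $3$-approximation. So we assume $|O|\ge5$.

The algorithm has four steps. In Section~\ref{sec:residual} we serve a few neighborhoods in advance, which leaves us with $g$ spare facilities and $3\tau$ spare clients for certain numbers $g$ and $\tau$. In Section~\ref{sec:groups} we use $g$ and $\tau$ to define the safe clients and a family $\mG$ of groups. In Section~\ref{sec:bases} we build a family $\mB$ of partial solutions for the safe clients, and in Section~\ref{sec:completion} we complete each of them using $\mG$. Section~\ref{sec:analysis} proves that one of the completions serves enough clients.

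\subsection{Construction of the Residual Instance}
\label{sec:residual}

A \emph{junction} is a triple $(o,o',z)$ where $o$ and $o'$ are distinct members of $O$, and $z\in C$ is close to both. We allow $z\in\{o,o'\}$. The \emph{value} of the junction is $\min\{r_o,r_{o'},r_z\}$. Let $g$ be the largest value of a junction, with $g=0$ if there is none. A client $j$ is \emph{high} if $r_j>g$. Let $E(c)$ be the set of high clients in $N^+(c)\setminus N(c)$.

\begin{lemma}\label{lem:gain}
For every $o\in O$, we have $E(o)\cap N(O)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose $j\in E(o)\cap N(o')$ with $o'\in O$. Then $o'\ne o$. Let $z$ be a client close to $o$ with $j\in N(z)$. Both $z$ and $o'$ are within $2\rho$ of $j$, so $(o,o',z)$ is a junction. Its value is at least $r_j>g$, a contradiction.
\end{proof}

We maintain a set $S_0$ of open facilities, a set $W$ of remaining clients and a set $O_0\subseteq O$. Initially $S_0=O_0=\emptyset$ and $W=C$. Step P2 below follows Phase~I of~\cite{JSS20}.

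\begin{itemize}
\item[P1.] If $g>0$, take a junction $(o,o',z)$ of value $g$ and a set $R\subseteq F_z$ of size $g$. Add to $S_0$ the set $R$, together with $r_o-g$ facilities of $F_o\setminus R$ and $r_{o'}-g$ facilities of $F_{o'}\setminus R$. Remove $N(o)\cup N(o')$ from $W$, and add $o$ and $o'$ to $O_0$.
\item[P2.] Repeat the following three times. Choose $o\in O\setminus O_0$ with the largest $|E(o)\cap W|$, and set $\tau$ to this number. Add $r_o$ facilities of $F_o$ to $S_0$, remove $N^+(o)$ from $W$, and add $o$ to $O_0$.
\end{itemize}

The algorithm does not know $O$. However, $g$ and both steps are determined by the at most six clients named in them, so it tries all $O(|C|^6)$ choices. We analyze the correct choice. From now on $S_0$, $W$, $O_0$ and $\tau$ have their final values. Put
\[
O'=O\setminus O_0,\qquad k'=k-r(O_0),\qquad m'=m-|C\setminus W|+3\tau,\qquad N_W(c)=N(c)\cap W.
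\]
A client $c\in C$ is a \emph{candidate} if $|E(c)\cap W|\le\tau$. A candidate need not belong to $W$.

\begin{lemma}\label{lem:residual}
The residual instance has the following properties.
\begin{enumerate}
\item $|S_0|\le k-k'-g$, and $S_0$ serves $C\setminus W$ within $7\rho$.
\item Every member of $O'$ is a candidate, $r(O')\le k'$, and $|N_W(O')|\ge m'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If P1 is executed, it opens at most $r_o+r_{o'}-g$ facilities. Hence $|S_0|\le r(O_0)-g$ in all cases. In P1, a client of $N(o)$ is within $2\rho+4\rho+\rho$ of each facility of $R$, and within $3\rho$ of $r_o-g$ other open facilities. It is therefore served within $7\rho$, and the same holds for $N(o')$. The sets $N^+(o)$ removed in P2 are also served within $7\rho$. This proves (1).

During P2 both $W$ and $O\setminus O_0$ shrink, so the three maxima are nonincreasing and each is at least $\tau$. Every member of $O'$ was eligible in the third round, so it is a candidate. By Lemma~\ref{lem:gain}, each round removes from $W$ at least $\tau$ clients outside $N(O)$. Thus $|N(O)\setminus W|\le|C\setminus W|-3\tau$. Since $N(O_0)\cap W=\emptyset$, \eqref{eq:O} gives $|N_W(O')|=|N(O)\cap W|\ge m'$. It also gives $r(O')\le k'$.
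\end{proof}

It remains to find at most $k'+g$ facilities that serve at least $m'-3\tau$ clients of $W$ within $7\rho$.

\subsection{Construction of the Family $\mG$}
\label{sec:groups}

Let $H(c)$ be the set of high clients in $N_W(c)$. If $b$ is close to $c$, then every $j\in H(c)\setminus H(b)$ with $r_j\le r_b$ belongs to $E(b)\cap W$. This gives the following fact.

\begin{fact}\label{fact:laminar}
Let $b$ be a candidate and let $c$ be a client close to $b$. At most $\tau$ clients $j\in H(c)$ with $r_j\le r_b$ lie outside $H(b)$. In particular, if $r_c\le r_b$, then $|H(c)\setminus H(b)|\le\tau$.
\end{fact}

So the sets $H(c)$ of the candidates are almost laminar: any two are disjoint, or one is contained in the other up to $\tau$ clients.

A candidate $c$ is \emph{light} if $|H(c)|\le2\tau$, and \emph{heavy} otherwise. (The threshold is the one used for dense points in~\cite{JSS20}.) A client of $W$ is \emph{safe} if it lies in $N(b)$ for some light candidate $b$, and \emph{dangerous} otherwise. Let $\Ns(c)$ be the set of safe clients in $N_W(c)$. The next lemma shows that cutting a bundle down to $g$ facilities loses few safe clients.

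\begin{lemma}\label{lem:safe}
For every $c\in C$, any $\min\{g,r_c\}$ facilities of $F_c$ serve all but at most $3\tau$ clients of $\Ns(c)$ within $3\rho$.
\end{lemma}
\begin{proof}
These facilities serve every client of $\Ns(c)$ that is not high, so we count the high ones. We may assume $\Ns(c)\neq\emptyset$. Let $u\in\Ns(c)$ have the largest requirement, and let $b$ be a light candidate with $u\in N(b)$. Then $b$ is close to $c$, and $r_j\le r_u\le r_b$ for all $j\in\Ns(c)$. By Fact~\ref{fact:laminar}, $\Ns(c)$ has at most $|H(b)|+\tau\le3\tau$ high clients.
\end{proof}

Form the graph on the heavy candidates in which close pairs are adjacent. Let $\mG$ be the family of its connected components, which we call \emph{groups}. Candidates in different groups are not close, so their sets $N(\cdot)$ are disjoint. Let $X^*$ be the set of heavy members of $O'$.

\begin{lemma}\label{lem:groups}
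Each group contains at most one member of $X^*$.
\end{lemma}
\begin{proof}
Let $x$ have the largest requirement in the group. We claim that every member of the group is close to $x$. By connectivity, it suffices to take members $u,v$ with $u$ close to $v$ and $v$ close to $x$, and to show that $u$ is close to $x$. Apply Fact~\ref{fact:laminar} to $u$ and $v$, with the one of larger requirement as $b$. We get
\[
|H(u)\cap H(v)|\ge\min\{|H(u)|,|H(v)|\}-\tau>\tau .
\]
The same fact gives $|H(v)\setminus H(x)|\le\tau$. So some client lies in both $H(u)$ and $H(x)$, and $d(u,x)\le4\rho$. This proves the claim.

If the group contained distinct $o,o'\in X^*$, then $(o,o',x)$ would be a junction. A heavy candidate $c$ has a high client in $N(c)$, so $r_c>g$. The junction would thus have value greater than $g$, a contradiction.
\end{proof}

\subsection{Construction of the Family $\mB$}
\label{sec:bases}

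\paragraph{Prices.}
Let $\epsilon=1/(|F|+1)$, $\lambda_t=t\epsilon$ and $T=|C|(|F|+1)+1$. We give each client $j\in W$ a \emph{price} $\alpha_j$. Initially, safe clients have price $0$ and dangerous clients have price $1$. In round $t=0,1,\dots,T$, we go through the safe clients once. We raise the current price of each as far as possible subject to $\alpha_j\le1$ and
\begin{equation}
\alpha(\Ns(c))\le\lambda_t r_c\qquad\text{for every candidate $c$, light or heavy.} \label{eq:dual}
\end{equation}
Prices never decrease, and they are always multiples of $\epsilon$. Let $\alpha^t$ be the price vector after round $t$. A candidate is \emph{tight} in round $t$ if $\alpha^t$ satisfies its constraint \eqref{eq:dual} with equality. Let $P_t$ be the result of filtering these tight candidates at distance $4\rho$, and let $U_t=\{j\in W:\alpha^t_j<1\}$.

\begin{lemma}\label{lem:prices}
For every $t$ and every $j\in U_t$, there is $b\in P_t$ with $d(j,b)\le6\rho$ and $r_b\ge r_j$. Moreover, $\epsilon\, r(P_t)<1$ for every $t$, and $P_T=\emptyset$.
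\end{lemma}
\begin{proof}
A client $j\in U_t$ is safe, and its price was stopped in round $t$ by a candidate $c$ with $j\in\Ns(c)$. This candidate is still tight at the end of the round. Filtering gives $b\in P_t$ with $d(b,c)\le4\rho$ and $r_b\ge r_c\ge r_j$. Next, the sets $F_b$, $b\in P_t$, are disjoint and $|F_b|\ge r_b$, so $r(P_t)\le|F|$. Finally, $\lambda_T>|C|$, so no candidate is tight in round $T$.
\end{proof}

\paragraph{Bundles.}
A \emph{base} $B$ is a sequence of distinct candidates in which each member $c$ owns a \emph{bundle} of $y_c\ge0$ facilities of $F_c$. The bundles are pairwise disjoint, and $S(B)$ denotes their union. The \emph{supply} and the \emph{deficit} of a client $z$ are
\[
\sigma_B(z)=\sum_{c\in B:\ c\text{ close to }z}y_c
\qquad\text{and}\qquad
\delta_B(z)=\max\{r_z-\sigma_B(z),0\}.
\]
Bases are built from the empty sequence by appending candidates. When $c$ is appended to $B$, it receives a bundle of $y_c=\delta_B(c)$ facilities from $F_c\setminus S(B)$. The following lemma shows that this is always possible.

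\begin{lemma}\label{lem:bundles}
For every base $B$ and client $z$, we have $|F_z\setminus S(B)|\ge\delta_B(z)$. Any $\delta_B(z)$ facilities of $F_z\setminus S(B)$, together with $S(B)$, serve $N(z)$ within $7\rho$.
\end{lemma}
\begin{proof}
The owner of a facility in $F_z\cap S(B)$ is within $2\rho$ of $z$. Hence $|F_z\cap S(B)|\le\sigma_B(z)$, and the first claim follows from $|F_z|\ge r_z$. The $\sigma_B(z)$ facilities counted in the supply are distinct and within $5\rho$ of $z$. With the new ones, there are at least $r_z$ facilities within $5\rho$ of $z$. These are within $7\rho$ of every client of $N(z)$.
\end{proof}

For $0\le t\le T$, let $B_{t,0}$ be the base obtained by appending the members of $P_t$ to the empty sequence. No two of them are close, so $y_b=r_b$ for all $b\in P_t$. For $t\ge1$, list $P_{t-1}\setminus P_t$ as $a_{t,1},\dots,a_{t,n_t}$, and obtain $B_{t,i}$ by appending $a_{t,i}$ to $B_{t,i-1}$. Let $\mB$ be the family of all bases $B_{t,i}$. It has $O(|C|^2|F|)$ members. Lemmas~\ref{lem:prices} and~\ref{lem:bundles} imply the following.

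\begin{fact}\label{fact:served}
$S(B_{t,i})$ serves $U_t\cup N(B_{t,i})$ within $7\rho$.
\end{fact}

\subsection{Completion}
\label{sec:completion}

We run one \emph{trial} for each pair $(B,a)$ with $B\in\mB$, $|S(B)|\le k'$ and $a\in C$.

\begin{itemize}
\item[C1.] Open $S(B)$, and open any $\min\{g,r_a\}$ facilities of $F_a$. Let $Y$ be the set of clients of $W$ that these facilities serve within $7\rho$.
\item[C2.] Choose a set $X$ of heavy candidates, at most one from each group, that maximizes $\sum_{x\in X}|N_W(x)\setminus Y|$ subject to $\sum_{x\in X}\delta_B(x)\le k'-|S(B)|$.
\item[C3.] For each $x\in X$, open $\delta_B(x)$ facilities of $F_x\setminus S(B)$.
\end{itemize}

A facility that is chosen more than once is opened once. Step C2 is a multiple-choice knapsack problem with integer sizes and capacity at most $|F|$. Dynamic programming over the groups and the used capacity solves it exactly in polynomial time. Each trial opens at most $k'+g$ facilities. We add $S_0$ to each outcome and return the best feasible solution over all trials and all guesses.

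\subsection{Analysis}
\label{sec:analysis}

We compare C2 with the choice $X=X^*$. For a base $B$, define
\[
\cost(B)=|S(B)|+\sum_{x\in X^*}\delta_B(x)
\qquad\text{and}\qquad
Z_t(B)=U_t\cup\Ns(B)\cup N_W(X^*).
\]

\begin{lemma}\label{lem:trial}
If $\cost(B_{t,i})\le k'$, then for every $a\in C$ the trial $(B_{t,i},a)$ serves at least $|Z_t(B_{t,i})\cup\Ns(a)|-3\tau$ clients of $W$ within $7\rho$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bundles}, the trial serves $Y\cup N_W(X)$. Neighborhoods from different groups are disjoint, so C2 maximizes the size of this set. By Lemma~\ref{lem:groups} and the hypothesis, $X^*$ is feasible in C2. The trial therefore serves at least $|Y\cup N_W(X^*)|$ clients of $W$. By Fact~\ref{fact:served} and Lemma~\ref{lem:safe}, $Y$ contains $U_t\cup\Ns(B_{t,i})$ and all but at most $3\tau$ clients of $\Ns(a)$.
\end{proof}

We next bound $|Z_t(B)|$ from below using the prices. Let $\Delta_t=\sum_{j\in W}(1-\alpha^t_j)$. Every set $Z\subseteq W$ satisfies
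\begin{equation}
|Z|\le\Delta_t+\alpha^t(Z),\qquad\text{with equality if }U_t\subseteq Z. \label{eq:count}
\end{equation}

\begin{lemma}\label{lem:duality}
For every $t$, we have $\Delta_t+\alpha^t(N_W(X^*))\ge m'-\lambda_t\bigl(k'-r(X^*)\bigr)$.
\end{lemma}
\begin{proof}
Each $o\in O'\setminus X^*$ is a light candidate. Hence $N_W(o)=\Ns(o)$, and this set has price at most $\lambda_t r_o$ by \eqref{eq:dual}. By Lemma~\ref{lem:residual} and \eqref{eq:count},
\[
m'\le|N_W(O')|\le\Delta_t+\alpha^t(N_W(X^*))+\lambda_t\, r(O'\setminus X^*).
\]
The lemma follows since $r(O'\setminus X^*)\le k'-r(X^*)$.
\end{proof}

The next lemma says that each bundle is paid for by its own safe clients at rate $\lambda_t$, with a total error below $1$.

\begin{lemma}\label{lem:paid}
Fix $t$. Let $B$ be one of the bases $B_{t,i}$, or let $t\ge1$ and $B=B_{t-1,0}$. There are pairwise disjoint sets $Q_c\subseteq\Ns(c)$, $c\in B$, such that every set $G$ of members of $B$ satisfies
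\[
\sum_{c\in G}\alpha^t(Q_c)>\lambda_t\, y(G)-1 .
\]
\end{lemma}
\begin{proof}
Prices never decrease, so for $t\ge1$ we have
\begin{equation}
\alpha^t(\Ns(a))\ge\lambda_{t-1}r_a=\lambda_t r_a-\epsilon r_a\qquad\text{for all }a\in P_{t-1}. \label{eq:old}
\end{equation}
If $B=B_{t-1,0}$, take $Q_a=\Ns(a)$. These sets are disjoint and $y_a=r_a$. The claim follows from \eqref{eq:old} and $\epsilon\,r(P_{t-1})<1$.

Now let $B=B_{t,i}$. For $b\in P_t$ take $Q_b=\Ns(b)$, so that $\alpha^t(Q_b)=\lambda_t y_b$. For every other member $a$ take $Q_a=\Ns(a)\setminus\Ns(P_t)$. All these sets are disjoint, because no two members of $P_t$ are close and no two members of $P_{t-1}$ are close. Fix such an $a$, and let $s$ be the total requirement of the members of $P_t$ close to $a$. Only these members contribute to the supply of $a$ when it is appended, so $y_a=\max\{r_a-s,0\}$. They are also the only members of $P_t$ whose neighborhoods can meet $\Ns(a)$. Thus \eqref{eq:dual} and \eqref{eq:old} give
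\[
\alpha^t(Q_a)\ge\max\{\lambda_t r_a-\epsilon r_a-\lambda_t s,\ 0\}\ge\lambda_t y_a-\epsilon r_a .
\]
The errors $\epsilon r_a$ again sum to less than $1$.
\end{proof}

The clients that pay for a bundle may also lie in $N_W(X^*)$, and they must not be counted twice. We now show that this overlap is offset by the facilities that $X^*$ shares with the base.

\begin{lemma}\label{lem:key}
For $t$ and $B$ as in Lemma~\ref{lem:paid},
\[
|Z_t(B)|>m'-1+\lambda_t\bigl(\cost(B)-k'\bigr).
\]
In particular, $|Z_t(B)|\ge m'$ if $t=0$ or $\cost(B)>k'$.
\end{lemma}
\begin{proof}
Let $X_1=\{x\in X^*:\sigma_B(x)\le r_x\}$ and $X_2=X^*\setminus X_1$. Let $G$ be the set of members of $B$ that are close to no member of $X_1$, and let $Q=\bigcup_{c\in G}Q_c$. Every member of $B$ outside $G$ is counted in the supply of some $x\in X_1$, so
\[
y(G)\ge|S(B)|-\sum_{x\in X_1}\sigma_B(x).
\]
By the choice of $G$, the set $Q$ is disjoint from $N_W(X_1)$. Now let $x\in X_2$. All clients of $Q$ are safe, so $Q\cap N_W(x)\subseteq\Ns(x)$. Since $x$ is a candidate, this set has price at most $\lambda_t r_x$ by \eqref{eq:dual}. Lemma~\ref{lem:paid} now gives
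\begin{align*}
\alpha^t\bigl(Q\setminus N_W(X^*)\bigr)
&>\lambda_t\Bigl(|S(B)|-\sum_{x\in X_1}\sigma_B(x)-\sum_{x\in X_2}r_x\Bigr)-1\\
&=\lambda_t\bigl(\cost(B)-r(X^*)\bigr)-1 .
\end{align*}
The equality holds because $\delta_B(x)=r_x-\sigma_B(x)$ on $X_1$ and $\delta_B(x)=0$ on $X_2$. The set $Z_t(B)$ contains $U_t$, $N_W(X^*)$ and $Q$. By \eqref{eq:count} and Lemma~\ref{lem:duality},
\begin{align*}
|Z_t(B)|&\ge\Delta_t+\alpha^t(N_W(X^*))+\alpha^t\bigl(Q\setminus N_W(X^*)\bigr)\\
&>m'-\lambda_t\bigl(k'-r(X^*)\bigr)+\lambda_t\bigl(\cost(B)-r(X^*)\bigr)-1,
\end{align*}
which is the stated bound. The last claim follows because $|Z_t(B)|$ and $m'$ are integers.
\end{proof}

\begin{theorem}\label{thm:main}
\fkso\ with arbitrary requirements has a deterministic polynomial time $7$-approximation algorithm.
\end{theorem}
\begin{proof}
There are polynomially many guesses and trials, and each takes polynomial time. Consider the correct guess. By Lemma~\ref{lem:residual}, it suffices to find a trial that serves at least $m'-3\tau$ clients of $W$ within $7\rho$. Together with $S_0$, such a trial opens at most $k$ facilities and serves at least $|C\setminus W|+m'-3\tau=m$ clients.

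The base $B_{T,0}$ is empty, so $\cost(B_{T,0})=r(X^*)\le k'$. Let $t$ be the least index with $\cost(B_{t,0})\le k'$. There are three cases.
\begin{enumerate}
\item Suppose $t=0$. Lemma~\ref{lem:key} gives $|Z_0(B_{0,0})|\ge m'$. We take the trial $(B_{0,0},a)$ for any $a$.
\item Suppose $t\ge1$ and $\cost(B_{t,n_t})\le k'$. The base $B_{t,n_t}$ contains all of $P_{t-1}$, so $Z_t(B_{t,n_t})\supseteq Z_t(B_{t-1,0})$. Since $\cost(B_{t-1,0})>k'$, Lemma~\ref{lem:key} gives $|Z_t(B_{t-1,0})|\ge m'$. We take the trial $(B_{t,n_t},a)$ for any $a$.
\item Otherwise there is an $i\ge1$ with $\cost(B_{t,i-1})\le k'<\cost(B_{t,i})$. The set $Z_t(B_{t,i-1})\cup\Ns(a_{t,i})$ equals $Z_t(B_{t,i})$, which has at least $m'$ clients by Lemma~\ref{lem:key}. We take the trial $(B_{t,i-1},a_{t,i})$.
\end{enumerate}
In each case, Lemma~\ref{lem:trial} shows that the trial serves at least $m'-3\tau$ clients of $W$ within $7\rho$.
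\end{proof}

\section{\fkso\ with a Relaxed Budget}
\label{sec:relaxed}

We begin with the setting in which $k$ and $m$ are respected on average.

\begin{theorem}\label{thm:three}
In polynomial time we can find a distribution over two sets of facilities that opens at most $k$ facilities in expectation and serves at least $m$ clients within $3\,\opt$ in expectation.
\end{theorem}

The factor $3$ is optimal unless $\mathrm P=\mathrm{NP}$. Indeed, let $m=|C|$ and let all requirements be $1$. Then every set in the support serves all clients, and one of them has size at most $k$. A smaller factor would thus contradict the hardness of $k$-supplier~\cite{HS86}.

We keep $\rho$, $F_j$, $S^*$, $A^*$ and $O$ from the beginning of Section~\ref{sec:main}. The proofs below use only that $|S^*|\le k$ and $|A^*|\ge m$, and not that $\rho$ is minimal. The algorithms try all values of $\rho$ and keep the least one for which they succeed.

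Let $\Gamma(j)$ be the set of all clients within $2\rho$ of $j$, including $j$. Given an ordering $\pi$ of $C$, we create bundles in that order. Client $j$ receives
\[
y^\pi_j=\max\Bigl\{r_j-\sum_{j'\in\Gamma(j):\ j'\text{ precedes }j}y^\pi_{j'},\ 0\Bigr\}
\]
facilities of $F_j$ that lie in no earlier bundle. They exist because only bundles of clients in $\Gamma(j)$ can meet $F_j$. For a prefix $A$ of $\pi$, let $S(A)$ be the union of its bundles. Then $|S(A)|=y^\pi(A)$. Every $j\in A$ has $y^\pi(\Gamma(j)\cap A)\ge r_j$, so $S(A)$ serves $A$ within $3\rho$.

\begin{lemma}\label{lem:valid}
For every ordering $\pi$, we have $y^\pi(A^*)\le k$.
\end{lemma}
\begin{proof}
Go through $A^*$ in the order $\pi$, and let each $j$ mark $y^\pi_j$ unmarked facilities of $S^*\cap F_j$. This set has at least $r_j$ facilities. Those already marked were marked by earlier clients $j'\in\Gamma(j)$, each of which marked at most $y^\pi_{j'}$. So enough unmarked facilities remain for $j$. In the end, $y^\pi(A^*)$ distinct facilities of $S^*$ are marked.
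\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We use the round-or-cut method with clients sorted by fractional coverage, as in~\cite{CN19,CCS24}. Let
\[
K=\Bigl\{q\in[0,1]^C:\ q(C)\ge m,\ \ \sum_{j\in C} y^\pi_jq_j\le k\ \text{ for every ordering }\pi\Bigr\}.
\]
By Lemma~\ref{lem:valid}, $K$ contains the indicator vector of $A^*$. Given a separation oracle for a nonempty polytope defined by inequalities of polynomial encoding length, the ellipsoid method finds a point of the polytope in polynomial time~\cite{GLS88}. We run it on $K$. At a query point $q$ we test $q\in[0,1]^C$, $q(C)\ge m$, and the inequality of one ordering $\pi$ that sorts the clients by nonincreasing $q_j$. If a test fails, we return the violated inequality. Otherwise we stop. All our answers are valid, and every point of $K$ passes the tests. So in polynomial time we obtain $q$ and $\pi$ that pass them.

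Write $y=y^\pi$. For $\theta$ uniform in $(0,1]$, the set $A=\{j:q_j\ge\theta\}$ is a prefix of $\pi$, with $\mathbb E[y(A)]\le k$ and $\mathbb E[|A|]\ge m$. Now maximize $\mathbb E[|A|]$ over all distributions on prefixes with $\mathbb E[y(A)]\le k$. This linear program has two constraints besides nonnegativity, so a basic optimal solution uses at most two prefixes. We obtain prefixes $A_1\subseteq A_2$ and $p\in[0,1]$ with
\begin{equation}
(1-p)\,y(A_1)+p\,y(A_2)\le k
\qquad\text{and}\qquad
(1-p)|A_1|+p|A_2|\ge m. \label{eq:bipoint}
\end{equation}
We open $S(A_2)$ with probability $p$, and $S(A_1)$ otherwise.
\end{proof}

At a larger radius, the difference between these two solutions breaks into independent pieces.

\begin{theorem}\label{thm:five}
In polynomial time we can find at most $k+\max_jr_j-1$ facilities that serve at least $m$ clients within $5\,\opt$. For every fixed $\eta>0$, we can do the same with at most $(1+\eta)k$ facilities.
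\end{theorem}
\begin{proof}
Take $A_1$, $A_2$ and $p$ from \eqref{eq:bipoint}, and open $S(A_1)$. Let $D=A_2\setminus A_1$, and for $j\in D$ let $\delta_j=\max\{r_j-y(\Gamma(j)\cap A_1),0\}$. Since $y(\Gamma(j)\cap A_2)\ge r_j$, we have $y(\Gamma(j)\cap D)\ge\delta_j$. Filter $D$ at distance $4\rho$, using $\delta_j$ in place of $r_j$. Let $J$ be the set of selected clients, and let $D_c$ be the set discarded when $c$ is selected. The sets $D_c$ partition $D$. The sets $\Gamma(c)$, $c\in J$, are disjoint, so $\delta(J)\le y(D)$.

For $c\in J$, the set $F_c\setminus S(A_1)$ has at least $\delta_c$ facilities. Opening $\delta_c$ of them serves $D_c$ within $5\rho$. Indeed, a client $j\in D_c$ already has $r_j-\delta_j$ facilities of $S(A_1)$ within $3\rho$, and it gains $\delta_c\ge\delta_j$ others within $5\rho$.

Consider the knapsack problem with capacity $k-y(A_1)$ and, for each $c\in J$, an item of size $\delta_c$ and profit $|D_c|$. By \eqref{eq:bipoint}, taking a $p$ fraction of every item is feasible and has profit at least $m-|A_1|$. The greedy optimal fractional solution has at most one fractional item. Rounding it up exceeds the capacity by less than $\max_jr_j$. This proves the first claim.

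For the second claim, let $h=\lceil1/\eta\rceil$. If $|O|\le h$, we find $O$ by enumeration. Otherwise we guess the set $O_h$ of the first $h$ clients selected into $O$. We open $r_o$ facilities of $F_o$ for each $o\in O_h$, which serves $N(O_h)$ within $3\rho$. If $|N(O_h)|\ge m$, we are done. A client of $A^*\setminus N(O_h)$ survived the first $h$ rounds of filtering. Its requirement is therefore at most $r(O_h)/h\le\eta k$, and it is more than $2\rho$ away from every $o\in O_h$. So it is served within $\rho$ by $S^*\setminus\bigcup_{o\in O_h}F_o$, a set of at most $k-r(O_h)$ facilities. We finish by applying the first claim, with the same $\rho$, to the clients outside $N(O_h)$ of requirement at most $\eta k$, with budget $k-r(O_h)$ and target $m-|N(O_h)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANSW17}
S.~Ahmadian, A.~Norouzi-Fard, O.~Svensson and J.~Ward.
Better guarantees for $k$-means and Euclidean $k$-median by primal-dual algorithms.
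In \emph{FOCS}, 2017.

\bibitem{AAKZ22}
G.~Anegg, H.~Angelidakis, A.~Kurpisz and R.~Zenklusen.
A technique for obtaining true approximations for $k$-center with covering constraints.
\emph{Mathematical Programming}, 2022.

\bibitem{BCCN21}
T.~Bajpai, D.~Chakrabarty, C.~Chekuri and M.~Negahbani.
Revisiting priority $k$-center: fairness and outliers.
In \emph{ICALP}, 2021.

\bibitem{CCS24}
D.~Chakrabarty, L.~Cote and A.~Sarkar.
Fault-tolerant $k$-supplier with outliers.
In \emph{STACS}, LIPIcs 289, pages 23:1--23:19, 2024. arXiv:2310.07208.

\bibitem{CGK20}
D.~Chakrabarty, P.~Goyal and R.~Krishnaswamy.
The non-uniform $k$-center problem.
\emph{ACM Transactions on Algorithms}, 2020.

\bibitem{CN19}
D.~Chakrabarty and M.~Negahbani.
Generalized center problems with outliers.
\emph{ACM Transactions on Algorithms}, 2019.

\bibitem{CKMN01}
M.~Charikar, S.~Khuller, D.~M. Mount and G.~Narasimhan.
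Algorithms for facility location problems with outliers.
In \emph{SODA}, pages 642--651, 2001.

\bibitem{CP04}
M.~Charikar and R.~Panigrahy.
Clustering to minimize the sum of cluster diameters.
\emph{Journal of Computer and System Sciences}, 2004.

\bibitem{CGR98}
S.~Chaudhuri, N.~Garg and R.~Ravi.
The $p$-neighbor $k$-center problem.
\emph{Information Processing Letters}, 1998.

\bibitem{DZ20}
S.~Deng and Q.~Zhang.
Ordered $k$-median with outliers and fault-tolerance.
arXiv:2011.04289, 2020.

\bibitem{GJ21}
D.~Goyal and R.~Jaiswal.
Tight FPT approximation for constrained $k$-center and $k$-supplier.
arXiv:2110.14242, 2021.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}, Chapter 6.
Springer, 1988.

\bibitem{HHLLS}
M.~Hajiaghayi, W.~Hu, J.~Li, S.~Li and B.~Saha.
A constant factor approximation algorithm for fault-tolerant $k$-median.
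\emph{ACM Transactions on Algorithms}, 2016. arXiv:1307.2808.

\bibitem{HS86}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM}, 1986.

\bibitem{IV19}
T.~Inamdar and K.~Varadarajan.
Fault tolerant clustering with outliers.
In \emph{WAOA}, 2019.

\bibitem{JV01}
K.~Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{Journal of the ACM}, 2001.

\bibitem{JSS20}
X.~Jia, K.~Sheth and O.~Svensson.
Fair colorful $k$-center clustering.
In \emph{IPCO}, 2020. arXiv:2007.04059.

\bibitem{KPS00}
S.~Khuller, R.~Pless and Y.~J. Sussmann.
Fault tolerant $K$-center problems.
\emph{Theoretical Computer Science}, 2000.

\bibitem{YC15}
L.~Yan and M.~Chrobak.
LP-rounding algorithms for the fault-tolerant facility placement problem.
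\emph{Journal of Discrete Algorithms}, 2015.

\end{thebibliography}

\end{document}
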